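\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\len}{\mathsf{len}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{oq}{Open Question}

\title{Optimal Compression for the Planar Graph Metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How many bits does it take to record the distances among $k$ terminals of an unweighted undirected planar graph on $n$ vertices? Abboud, Gawrychowski, Mozes, and Weimann [SODA'18] showed that the answer is $\min\{k^2,\sqrt{kn}\}$ up to polylogarithmic factors, and asked to close the remaining gap.

We close it for the whole range of $k$. The optimal number of bits is
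\[
\Theta\big(k^2\log(2n/k^3)\big)\ \text{ if } k\le n^{1/3},
\qquad\quad
\log_2 k!+\Theta(\sqrt{kn})\ \text{ if } k> n^{1/3}.
\]
The term $\log_2 k!$ pays only for the names of the terminals. The metric itself takes $O(\sqrt{kn})$ bits, where the previous bound was $O(\sqrt{kn}\log^3 n)$. Encoding and decoding are deterministic and take polynomial time.
\end{abstract}

\section{Introduction}

An unlabeled planar graph on $n$ vertices carries $\Theta(n)$ bits of information~\cite{Turan84}. If we only care about the distances among a few of its vertices, most of these bits are irrelevant. In this paper we determine, up to a constant factor, how many of them matter.

\begin{definition}[Planar Graph Metric Compression~\cite{AGMW18}]
An encoder receives a connected\footnote{For a disconnected graph, join the components by bridges and record the component of each terminal. This adds $O(k\log k)$ bits and does not change the order of magnitude of $B(n,k)$.} unweighted undirected planar graph $G$ on $n$ vertices, and a set $S$ of $k$ \emph{terminals} named $1,\ldots,k$. It outputs a bit string. A decoder that sees only this string, $n$, and $k$ must output the $k\times k$ matrix of distances among the terminals. We write $B(n,k)$ for the smallest achievable worst-case length of the string.
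\end{definition}

Listing the distances shows that $B(n,k)=O(k^2\log n)$. Abboud, Gawrychowski, Mozes, and Weimann~\cite{AGMW18} used the unit-Monge property to prove that $B(n,k)=\tilde O(\sqrt{kn})$. By the count in~\cite{CGMW18}, their encoding takes $O(\sqrt{kn}\log^2 n)$ words, that is, $O(\sqrt{kn}\log^3 n)$ bits. They also derived a lower bound of $\Omega(\min\{k^2,\sqrt{kn}\})$ from a grid of Gavoille, Peleg, P\'erennes, and Raz~\cite{GPPR04}, and left the following problem open.

\begin{oq}[\cite{AGMW18}]\label{oq}
What is $B(n,k)$, up to a constant factor?
\end{oq}

Several neighboring problems have advanced since then. We briefly explain what these advances say about Open Question~\ref{oq}.

\paragraph{Sparsification.}
Chang, Gawrychowski, Mozes, and Weimann~\cite{CGMW18} turned the encoding of~\cite{AGMW18} into a weighted graph of size $O(\min\{k^2,\sqrt{kn}\log^3n\})$ with the same terminal distances. This is convenient for algorithms, but it does not reduce the number of bits.

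\paragraph{Distance Patterns.}
Li and Parter~\cite{LP19} showed that, up to an additive shift, there are only $O(b^3)$ vectors of distances from a vertex to a face of size $b$. Fredslund-Hansen, Mozes, and Weimann~\cite{FMW26} improved this to a tight $O(b^2)$. These results compress the distances to a single face (see also~\cite{MWW22}), whereas our terminals may lie anywhere.

\paragraph{Labeling Schemes.}
Alstrup and Jensen~\cite{AJ26}, and independently Rotbart and Adjiashvili~\cite{RA26}, recently obtained distance labels of $\tilde O(n^{1/3})$ bits for unweighted planar graphs. The former also announce labels of $O(n^{1/3})$ bits, with the proof deferred. Concatenating such labels would give $O(kn^{1/3})$ bits, which is of the right order only when $k=\Theta(n^{1/3})$.

\subsection{Our Results}

We answer Open Question~\ref{oq} for all $2\le k\le n$. Our main result is the upper bound. All logarithms are binary.

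\begin{theorem}\label{thm:upper}
The distances among $k$ terminals of a connected unweighted undirected planar graph on $n$ vertices can be encoded in
\[
O\big(k^2\log(2n/k^3)\big)\text{ bits if }k\le n^{1/3},\qquad
\log k!+O(\sqrt{kn})\text{ bits if }k>n^{1/3}.
\]
The encoder and the decoder run in deterministic polynomial time. If the encoder may choose the names of the terminals, the term $\log k!$ can be dropped.
\end{theorem}

Every term in these bounds is necessary.

\begin{theorem}\label{thm:lower}
For all sufficiently large $n$, we have $B(n,k)=\Omega(k^2\log(2n/k^3))$ if $2\le k\le n^{1/3}$, and $B(n,k)\ge\log k!+\Omega(\sqrt{kn})$ if $n^{1/3}<k\le n$.
\end{theorem}

In particular, $B(n,k)=\Theta(\sqrt{kn})$ for $n^{1/3}\le k\le n/\log^2n$. For $k=n^{1/3}$, a constant number of bits per pair of terminals is enough, although a single distance can take $n-1$ values. Our concern is the length of the encoding. We do not attempt to answer individual queries quickly.

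\subsection{Technical Overview}

The logarithms in~\cite{AGMW18} have two sources. Each nonzero second difference of a unit-Monge matrix is located with $\log n$ bits, and all levels of a deep recursion cost about the same. We instead concentrate the cost at one scale. Let $t\approx\sqrt{n/k}$. We divide the graph into $O(k/t)$ pieces, each with $O(t)$ terminals and $O(t^3)$ vertices, and spend $O(t^2)$ bits on each piece. The total is $O(kt)=O(\sqrt{kn})$.

We first handle distances to the boundary of a piece. When the boundary jumps across a face of size $g$, the distance from a terminal can change by up to $g$. We charge such a jump $\sqrt g$. The squares of these charges sum to $O(n)$, so a separator theorem with vertex costs yields boundaries of total charge $O(t^{3/2})$. (Gawrychowski and Uzna\'nski~\cite{GU16} charge $\log g$ for a similar purpose.) We then walk around the boundary, keeping the terminals sorted by how their distances change. Planarity allows only $O(t^2)$ exchanges in the sorted order. Apart from the exchanges, a jump costs $O(\sqrt{tg})$ bits, which again sums to $O(t^2)$.

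The harder task is to encode the distances among the terminals inside a piece. We cannot keep dividing in the same way, because below this scale a boundary holds more information than the terminals it surrounds. So for $m$ terminals in a graph of size $R^2m^3$ we describe the separator only \emph{approximately}, with additive error $R^{O(1)}$, and then repair each terminal distance with $O(\log R)$ bits. The obstacle is that a shortest path may cross the separator many times and pick up an error at each crossing. We show that all \emph{short} distances between separator vertices can be stored exactly within the same budget. This makes the error multiplicative, so the number of crossings no longer matters. Adding a few terminals ensures that the relevant paths are, on average, short enough for the multiplicative error to be harmless.

\section{Preliminaries}

All graphs are undirected and connected, and have positive integer edge lengths. We write $d(u,v)$ for the distance in the graph under discussion. A single integer $x$, including any parameter that the decoder needs, is stored in a self-delimiting code of $O(\log(2+|x|))$ bits. Subsets, multisets, and permutations are stored by their lexicographic rank, which can be computed and inverted in polynomial time.

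For integers $x,y\ge1$ let $\beta(x,y)=\log\binom{x+y}{x}$.

\begin{lemma}\label{lem:vector}
For every fixed $\alpha\in(0,1)$ we have $\min\{x,y\}\le\beta(x,y)=O(x^\alpha y^{1-\alpha})$. Given $x$ and $y$, a vector in $\mathbb Z^y$ of $\ell_1$-norm at most $x$ can be encoded in $O(\beta(x,y))$ bits.
\end{lemma}
\begin{proof}
If $x\le y$ then $x\le\beta(x,y)\le x\log(2ey/x)=O(x(y/x)^{1-\alpha})$. The case $y\le x$ is symmetric. There are $\binom{x+y}{x}$ choices for the absolute values of the coordinates, and at most $\min\{x,y\}$ coordinates need a sign.
\end{proof}

\subsection{Costs and separators}

\begin{definition}
A \emph{costed triangulation} is a simple plane triangulation with positive integer edge lengths and positive integer vertex costs $c(v)$, such that $\len(uv)\le\max\{c(u),c(v)\}^2$ for every edge $uv$. Its \emph{area} is $N=\sum_vc(v)^2$.
\end{definition}

The cost $c(X)$ of a path, cycle, or vertex set $X$ is the total cost of its vertices. For a cycle $F$ we write $\|F\|=\sum_{e\in F}\sqrt{\len(e)}$, so $|F|\le\|F\|$. In a costed triangulation, every simple path $P$ and every simple cycle $F$ satisfy
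\begin{equation}\label{eq:basic}
\len(P)\le2\sum_{v\in P}c(v)^2\le 2N,\qquad\qquad \|F\|\le2c(F).
\end{equation}

\begin{lemma}\label{lem:triangulation}
Every simple unweighted planar graph $G$ on $n\ge3$ vertices is a subgraph of a costed triangulation $H$ of area $O(n)$ in which distances between vertices of $G$ are unchanged.
\end{lemma}
\begin{proof}
Inside each face, with boundary walk $v_1,\ldots,v_p$, draw a new cycle $u_1,\ldots,u_p$ and join $u_i$ to $v_i$ and $v_{i+1}$. These edges have length $1$. Then join a new center vertex to every $u_i$ by an edge of length $p$. The center has cost $\lceil\sqrt p\rceil$, and all non-center vertices have cost $1$. The result is a costed triangulation. Its area is $O(n)$ because the face sizes sum to at most $6n$. A path through a center can be shortened by going around the new cycle. A path that avoids the centers is mapped by $u_i\mapsto v_i$ to a walk in $G$ that is no longer.
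\end{proof}

Djidjev~\cite{Djidjev00} proved that planar graphs have separators of cost $O(\sqrt N)$; see also Gazit and Miller~\cite{GM90}. We need the separator to be a simple cycle, so we include a proof. It adapts the local improvement argument of Alon, Seymour, and Thomas~\cite{AST94}.

\begin{lemma}\label{lem:separator}
Consider a simple plane triangulation with positive integer vertex costs, $N=\sum_vc(v)^2$, and nonnegative vertex weights of total $W$. In polynomial time we can find a simple cycle $F$ with $c(F)\le8\sqrt N$ such that the vertices strictly on each side of $F$ weigh at most $2W/3$.
\end{lemma}
\begin{proof}
Every vertex costs at most $\sqrt N$. We maintain a cycle $F$ with $c(F)\le8\sqrt N$ and a closed disk bounded by $F$, such that the weight outside the disk is at most $2W/3$. Initially the disk is the complement of one face on the sphere. Suppose that the weight strictly inside the disk exceeds $2W/3$. We will find a path $Q$ that splits the disk into two disks, each with a boundary of cost at most $8\sqrt N$. One of these closed disks has weight more than $W/3$, and we continue with it. It has fewer faces, so the process ends.

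If $c(F)\le7\sqrt N$, take an edge $uv$ of $F$ and the face $uvx$ of the disk. If $x\notin F$, let $Q=uxv$. Otherwise one of $ux,vx$ is a chord of $F$, since the disk is not a single face, and we let $Q$ be this chord.

If $c(F)>7\sqrt N$, divide $F$ into four arcs $A_1,\ldots,A_4$, each of cost more than $\sqrt N$, with consecutive arcs sharing an endpoint. This is possible because a minimal such arc costs at most $2\sqrt N$. We claim that some path of cost at most $\sqrt N$ in the disk joins two opposite arcs. Let $\delta(v)$ be the least cost of a path in the disk from $A_1$ to $v$, and assume that $\delta>\sqrt N$ on $A_3$. For $x\in(0,\sqrt N]$ let $L_x=\{v:\delta(v)-c(v)<x\le\delta(v)\}$. Every $A_1$-to-$A_3$ path meets $L_x$, namely at its first vertex with $\delta\ge x$. In a triangulated disk, a set that meets every $A_1$-to-$A_3$ path contains an $A_2$-to-$A_4$ path (the Hex lemma). Since $\int_0^{\sqrt N}c(L_x)\,dx\le N$, some $L_x$ costs at most $\sqrt N$. This proves the claim.

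Cut the path from the claim at its vertices on $F$, and consider the parts that are not edges of $F$. Suppose that each of them costs more than one of the two arcs of $F$ with the same endpoints. Replacing them by these arcs gives a walk along $F$, of cost at most $\sqrt N$, between opposite arcs. This is impossible, since such a walk contains one of the other two arcs. Hence some part $Q$ costs no more than either arc with the same endpoints, and both cycles it creates cost at most $c(F)$.
\end{proof}

\subsection{Encoding distances to a face}

In this subsection the graph is a plane graph in which all distances are at most $\Lambda\ge2$, and $F=(v_1,\ldots,v_{|F|})$ is a face bounded by a simple cycle. Indices are cyclic, and $g_i=\len(v_iv_{i+1})$. Storing all the $g_i$ takes $O(\|F\|)$ bits, and we always do so. We encode the distances from arbitrary vertices to a face (Lemma~\ref{lem:toface}), between two faces (Lemma~\ref{lem:twofaces}), and among mutually close vertices of one face (Lemma~\ref{lem:close}).

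The starting point is a known consequence of planarity. It is the forbidden configuration of Li and Parter~\cite{LP19}, and it is also used in~\cite{AJ26,RA26,ZP26}.

\begin{lemma}\label{lem:unimodal}
Let $a,b$ be any two vertices, and let $f(v)=d(a,v)-d(b,v)$. Ignoring zeros, the sequence $f(v_{i+1})-f(v_i)$, $i=1,\ldots,|F|$, changes sign at most twice. Its $\ell_1$-norm is at most $4d(a,b)$.
\end{lemma}
\begin{proof}
By the triangle inequality, $f$ does not increase along a shortest path towards $a$, and does not decrease along a shortest path towards $b$. So for every $\tau$, each of the sets $\{f\le\tau\}$ and $\{f>\tau\}$ is connected or empty. Two disjoint connected sets cannot alternate around a face, so $\{f>\tau\}$ meets $F$ in a cyclic interval. Therefore, going once around $F$ from a minimum of $f$, the values are first nondecreasing and then nonincreasing. The bound on the norm follows from $|f|\le d(a,b)$.
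\end{proof}

The next lemma is in the spirit of the $2^{O(t^2)}$ bound on the number of arrangements of $t$ pseudolines~\cite{Knuth92}.

\begin{lemma}\label{lem:sorting}
Let $x_1,\ldots,x_q\in\mathbb Z^t$ satisfy $\|x_i\|_\infty\le h_i$, for positive integers $h_i$ known to the decoder. Suppose that for every two coordinates $a,b$ the sequence $x_i(a)-x_i(b)$ changes sign at most twice, ignoring zeros. Then all the vectors can be encoded in $O(t^2+\sum_i\beta(t,2h_i))$ bits.
\end{lemma}
\begin{proof}
The encoder and the decoder maintain an order of the coordinates, and stably sort it by $x_i$ once $x_i$ is known. Read $x_i$ as a word in the order that precedes this sort, and let $I_i$ be its number of strict inversions. Two coordinates change their relative order exactly when they form such an inversion, and successive changes require opposite signs of $x_i(a)-x_i(b)$. Thus each pair changes order at most three times, and $\sum_iI_i\le3\binom t2$.

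To encode the word, first store its multiset of letters in $\lceil\beta(t,2h_i)\rceil$ bits. For each position, count the larger letters that precede it. These counts sum to $I_i$, and they are nondecreasing along the occurrences of any one letter. For each distinct letter, write its nonzero counts in unary, followed by a terminator. The decoder rebuilds the word by inserting the letters from largest to smallest. There are at most $\min\{t,2h_i+1\}=O(\beta(t,2h_i))$ distinct letters, so the word takes $O(I_i+\beta(t,2h_i))$ bits.
\end{proof}

\begin{lemma}\label{lem:toface}
Let $A$ be a set of at most $t$ vertices.
\begin{enumerate}
\item[(a)] All $A$-to-$F$ distances can be encoded in $O(t^2+\sqrt t\,\|F\|+t\log\Lambda)$ bits.
\item[(b)] Let $\rho\ge2$ be an integer with $\|F\|\le\rho t^{3/2}$ and $t\ge\rho^6$. Then $O(t^2\log\rho+t\log\Lambda)$ bits suffice to encode, for all $a\in A$ and $v\in F$, an integer between $d(a,v)$ and $d(a,v)+\rho^5$.
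\end{enumerate}
\end{lemma}
\begin{proof}
Store $d(a,v_1)$ for all $a\in A$, and let $x_i(a)=d(a,v_{i+1})-d(a,v_i)$. Then $\|x_i\|_\infty\le g_i$. By Lemma~\ref{lem:unimodal}, every subsequence of these vectors satisfies the sign condition of Lemma~\ref{lem:sorting}. Part (a) follows, since $\beta(t,2g_i)=O(\sqrt{tg_i})$.

For (b), call the $i$-th edge \emph{short} if $g_i\le t/\rho^4$, and \emph{long} otherwise. Encode the vectors of the short edges exactly by Lemma~\ref{lem:sorting}. This takes $O(t^2)$ bits, because $\beta(t,2g_i)=O(t^{1/4}g_i^{3/4})$ and
\[
\sum_{i\text{ short}}t^{1/4}g_i^{3/4}\le t^{1/4}(t/\rho^4)^{1/4}\|F\|\le t^2.
\]
For the long edges, encode the rounded vectors $\lfloor x_i/\rho^2\rfloor$. Rounding is monotone, so the sign condition still holds. A long edge has $g_i\ge\rho^2$, so we may take $h_i=\lceil g_i/\rho^2\rceil\le2g_i/\rho^2$. This takes $O(t^2+\sqrt t\,\|F\|/\rho)=O(t^2)$ bits.

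The decoder adds up the differences along $F$, and each long edge makes it underestimate by less than $\rho^2$. There are at most $\|F\|\rho^2/\sqrt t\le\rho^3t$ long edges. After every $\rho^3$ of them we store, for each $a\in A$, the error accumulated since the previous correction. These are at most $t^2$ numbers below $\rho^5$. Now every estimate is too small by less than $\rho^5$, and the decoder adds $\rho^5$ to it.
\end{proof}

As in~\cite{AGMW18}, we describe the distances between faces by their second differences. To avoid a logarithm, we charge each second difference to the shorter of its two edges.

\begin{lemma}\label{lem:twofaces}
Let $F,F'$ be faces bounded by simple cycles, possibly equal, with $\|F\|,\|F'\|\le C$.
\begin{enumerate}
\item[(a)] All $F$-to-$F'$ distances can be encoded in $O(C^{4/3}+\log\Lambda)$ bits.
\item[(b)] Let $\theta\ge1$. The differences $d(v_{i+1},v)-d(v_i,v)$, for all $i$ with $g_i\le\theta$ and all $v\in F'$, can be encoded in $O(C^{7/6}\theta^{1/4})$ bits.
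\end{enumerate}
\end{lemma}
\begin{proof}
Let $v'_j$ and $g'_j$ be the vertices and edge lengths of $F'$. Put $M[i,j]=d(v_i,v'_j)$ and
\[
D[i,j]=M[i+1,j+1]-M[i,j+1]-M[i+1,j]+M[i,j].
\]
By Lemma~\ref{lem:unimodal}, row $i$ of $D$ has $\ell_1$-norm at most $4g_i$, and column $j$ has $\ell_1$-norm at most $4g'_j$. We store the consecutive differences in the first row and first column of $M$, using $O(C)$ bits.

Assign $D[i,j]$ to row $i$ if $g_i\le g'_j$, and to column $j$ otherwise. Each face has at most $C/\sqrt g$ edges of length at least $g$. By Lemma~\ref{lem:vector}, the entries assigned to a row or column whose edge has length $g$ therefore take $O(g^\alpha(C/\sqrt g)^{1-\alpha})$ bits.

For $\alpha=2/3$ this is $O(C^{1/3}\sqrt g)$, which sums to $O(C^{4/3})$ over all rows and columns. Together with $M[1,1]$ this determines $M$, proving (a). For $\alpha=5/6$ it is $O(C^{1/6}g^{3/4})$, which sums to $O(C^{7/6}\theta^{1/4})$ over the rows and columns with $g\le\theta$. These include every entry $D[i,j]$ with $g_i\le\theta$, proving (b).
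\end{proof}

\begin{lemma}\label{lem:close}
Consider $z$ vertices of a face, listed in cyclic order, whose pairwise distances are at most $\ell$, where $\ell\ge1$. These distances can be encoded in $O(z^{3/2}\ell^{1/4})$ bits.
\end{lemma}
\begin{proof}
Split the list into halves $a_1,\ldots,a_p$ and $b_1,\ldots,b_q$, and let $M[i,j]=d(a_i,b_j)$. Any $a_i$-to-$b_j$ path meets any $a_{i+1}$-to-$b_{j+1}$ path, so all second differences of $M$ are nonnegative (the Monge property). Their sum telescopes to $M[1,1]+M[p,q]-M[1,q]-M[p,1]\le2\ell$. By Lemma~\ref{lem:vector} they take $O(\ell^{1/4}(z^2)^{3/4})$ bits, which also covers the first row and column of $M$. Now recurse on both halves. The total cost of a level decreases geometrically.
\end{proof}

\section{The Encoding}\label{sec:upper}

By Lemma~\ref{lem:triangulation} we may replace $G$ by a costed triangulation $H$ of area $O(n)$. We first give an encoding that is optimal when there are few terminals. We then use it inside each piece of a division of $H$.

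\subsection{The case of few terminals}

The goal of this subsection is the following theorem. It implies the first bound of Theorem~\ref{thm:upper}.

\begin{theorem}\label{thm:few}
The distances among $k$ terminals of a costed triangulation of area $N$ can be encoded in $O(k^2\log(2+N/k^3))$ bits.
\end{theorem}

The main step is an approximate description of one side of a separator, in which the error between separator vertices is multiplicative. The exponents of $R$ are not optimized.

\begin{lemma}\label{lem:side}
Let $R\ge2$ and $m\ge R^{100}$ be integers. In a plane graph whose distances are at most $m^4$, let $F$ be a face bounded by a simple cycle with $\|F\|\le Rm^{3/2}$, and let $U$ be a set of at most $m$ vertices. Then $O(m^2\log R)$ bits suffice to encode two tables of integer estimates, both denoted $\tilde d$, with
\begin{align*}
d(a,v)&\le\tilde d(a,v)\le d(a,v)+R^{45}&&\text{for all }a\in U,\ v\in F,\\
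d(u,v)&\le\tilde d(u,v)\le(1+R^{116}/m^2)\,d(u,v)&&\text{for all }u,v\in F.
\end{align*}
\end{lemma}
\begin{proof}
\emph{Segments.} Let $\theta=m/R^6$. At most $\|F\|/\sqrt\theta\le R^4m$ edges of $F$ are longer than $\theta$, and the other edges have total length at most $\sqrt\theta\,\|F\|\le m^2/4$. We partition the vertices of $F$ into subpaths called \emph{segments}. Cut $F$ at one arbitrary edge and at every edge longer than $\theta$. Then scan each resulting path, and cut at an edge whenever including it would make the current segment longer than $m$. The scans make at most $m/4$ cuts. Choose one \emph{representative} in each segment, and let $Z$ be the set of representatives. Then $|Z|+|U|\le R^4m+1+m/4+m\le R^5m$.

Apply Lemma~\ref{lem:twofaces}(b) with $F'=F$. This takes $O((Rm^{3/2})^{7/6}\theta^{1/4})=O(m^2)$ bits. If $u,v\in F$ have representatives $r,s$, the decoder can now compute
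\begin{equation}\label{eq:offset}
d(u,v)-d(r,s)=\big(d(u,v)-d(r,v)\big)+\big(d(v,r)-d(s,r)\big)
\end{equation}
exactly, by adding stored differences along the two segments.

\emph{Additive estimates.} Let $t=\lceil m/R^5\rceil$ and $\rho=R^9$. Then $\|F\|\le R(R^5t)^{3/2}\le\rho t^{3/2}$ and $t\ge\rho^6$. Split the list consisting of $Z$ followed by $U$ into at most $R^{10}$ groups of size at most $t$, and apply Lemma~\ref{lem:toface}(b) to each group. This takes $O(R^{10}(t^2\log R+t\log m))=O(m^2\log R)$ bits. It gives overestimates, with error at most $R^{45}$, of all distances from $Z\cup U$ to $F$. In particular, it gives the first table.

\emph{Exact short distances.} Let $\ell=m^2/R^{70}$, so $\ell\ge4m$. We make the estimates exact for all pairs of representatives at distance at most $\ell$. Call $r\in Z$ \emph{light} if at most $t$ representatives are within distance $\ell$ of it, and \emph{heavy} otherwise.

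For a light $r$, store the set of these representatives and the errors of the corresponding estimates. Since $|Z|\le R^{10}t$, this takes $O(\beta(t,|Z|)+t\log R)=O(t\log R)$ bits. The total over all light representatives is $O(m^2\log R)$.

Among the heavy representatives, choose a maximal set of \emph{centers} whose pairwise distances exceed $2\ell$. The balls of radius $\ell$ around the centers are disjoint, so there are at most $|Z|/t\le R^{10}$ centers. For each center, store the set of representatives within distance $3\ell$ of it, using $|Z|$ bits, and store all distances within this set by Lemma~\ref{lem:close}. In total this takes
\[
O\big(R^{10}\cdot(R^5m)^{3/2}\cdot(m^2/R^{70})^{1/4}\big)=O(m^2)
\]
bits. Every heavy $r$ is within $2\ell$ of some center. The set of that center contains $r$ and all representatives within distance $\ell$ of $r$.

\emph{The second table.} Let $\tilde d(u,v)$ be the estimate of $d(r,s)$ plus the exact offset~\eqref{eq:offset}. Its error lies in $[0,R^{45}]$. If $d(u,v)\le\ell/2$, then $d(r,s)\le\ell/2+2m\le\ell$ and the error is zero. Otherwise the error is at most $R^{45}\cdot2d(u,v)/\ell\le R^{116}d(u,v)/m^2$.
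\end{proof}

A multiplicative error is cheap to repair only for distances that are not too large. The next lemma reduces the problem to such distances.

\begin{lemma}\label{lem:pairs}
Let $S$ be a set of $k$ vertices of a costed triangulation of area $N$. In polynomial time we can find a set $S'\supseteq S$ with $|S'|\le2k$, and a set $Q$ of pairs from $S'$, such that
\[
\sum_{\{a,b\}\in Q}d(a,b)\le10kN
\]
and the graph $(S',Q)$, with edge lengths $d(a,b)$, preserves all distances within $S$.
\end{lemma}
\begin{proof}
Start with $S'=S$ and with all pairs in $Q$, and keep one shortest path for each pair of $Q$. While some vertex $v$ is an inner vertex of at least $3k$ of these paths, add $v$ to $S'$ and replace each such pair $\{a,b\}$ by $\{a,v\}$ and $\{v,b\}$. This preserves the distances within $S$. All new pairs contain $v$. So as long as $|S'|\le2k$, a round adds at most $2k$ pairs, and $|Q|$ drops by at least $k$. Initially $|Q|\le k^2/2$, so there are at most $k/2$ rounds, and $|S'|\le2k$ holds throughout. In the end every vertex lies on at most $5k$ paths, counting those that end at it. The bound follows from~\eqref{eq:basic}.
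\end{proof}

We can now prove Theorem~\ref{thm:few}.

\paragraph{The encoding.}
Apply Lemma~\ref{lem:pairs}, and store $Q$ in $O(k^2)$ bits. It remains to encode the distances of the pairs in $Q$. We do so by a recursion on subsets $U\subseteq S'$, starting with $U=S'$. The triangulation stays the same in all calls. Let $m=|U|$ and
\[
R=2+\big\lceil16\sqrt{N/m^3}\,\big\rceil,\qquad\text{so that}\qquad 2N\le R^2m^3.
\]
If $m<R^{100}$, every distance is at most $2N\le R^{302}$. We store all distances within $U$ explicitly, in $O(m^2\log R)$ bits.

Otherwise, apply Lemma~\ref{lem:separator} with weight $1$ on $U$ and $0$ elsewhere. By~\eqref{eq:basic}, the cycle $F$ satisfies $\|F\|\le16\sqrt N\le Rm^{3/2}$. Let $H_0,H_1$ be the subgraphs drawn on the two closed sides of $F$. In each of them $F$ is a face, and all distances are at most $2N\le m^4$. Distribute the vertices of $U\cap F$ between the sides to obtain a partition $U=U_0\cup U_1$ with $U_j\subseteq V(H_j)$ and $|U_j|\le\lceil2m/3\rceil\le3m/4$. We store this partition, and apply Lemma~\ref{lem:side} to $H_j$, $F$, and $U_j$, for $j=0,1$.

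For $a\in U_0$ and $b\in U_1$, let $\hat d(a,b)$ be the minimum total estimate of a sequence of steps of the following form: one step from $a$ to $F$ in $H_0$, any number of steps between vertices of $F$ on either side, and one step from $F$ to $b$ in $H_1$. The decoder finds $\hat d(a,b)$ by a shortest path computation. For each such pair that belongs to $Q$, we store the \textbf{correction} $\hat d(a,b)-d(a,b)$. Then we recurse on $U_0$ and $U_1$.

\paragraph{Analysis.}
Every pair of $Q$ is either stored explicitly or corrected exactly once, so its distance can be recovered.

To bound a correction, note that a shortest $a$-to-$b$ path meets $F$. Cutting it at all its vertices on $F$ gives a sequence of steps as above. No estimate is too small, so Lemma~\ref{lem:side} gives
\[
0\le\hat d(a,b)-d(a,b)\le2R^{45}+\frac{R^{116}d(a,b)}{m^2}\le2R^{118}\Big(1+\frac{k\,d(a,b)}{N}\Big).
\]
The last inequality uses $1/m^2\le R^2m/N$ and $m\le2k$. Hence the correction takes $O(\log R+k\,d(a,b)/N)$ bits. By Lemma~\ref{lem:pairs}, the terms $k\,d(a,b)/N$ sum to $O(k^2)$ over the entire recursion.

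Apart from these terms, a call takes $O(m^2\log R)$ bits. Let $\lambda=\log(2+N/k^3)$. Then $\log R=O(\lambda+\log(2k/m))=O(\lambda\sqrt{k/m})$, so the call takes $O(\lambda\sqrt k\,m^{3/2})$ bits. The sets at depth $i$ are disjoint and have size at most $2k(3/4)^i$, so together they take $O(\lambda k^2(3/4)^{i/2})$ bits. Summing over $i$ proves Theorem~\ref{thm:few}. \qed

\subsection{The general case}

Assume now that $k>n^{1/3}$. Let $t=\lceil\sqrt{n/k}\,\rceil$ and $\kappa=\lceil t^{3/2}\rceil$. Then $1\le t\le k$ and $n/t^3\le k/t$. We construct a version of an $r$-division with few holes~\cite{Frederickson87,KMS13} that takes the costs into account.

\paragraph{Pieces and holes.}
A \emph{piece} is a simple plane triangulation consisting of a subgraph of $H$, some artificial vertices called \emph{holes}, and edges incident to the holes. A vertex of $H$ is a \emph{boundary vertex} of the piece if it is adjacent to a hole. A terminal of the piece that is not a boundary vertex is an \emph{inner terminal}. Let $\bar c(v)=\min\{c(v),\kappa\}$ for vertices of $H$, and $\bar c(v)=\kappa$ for holes. The \emph{weight} of a vertex in a piece is
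\[
\frac{\bar c(v)^2}{\kappa^2}+
\begin{cases}
\bar c(v)/\kappa&\text{if $v$ is a boundary vertex,}\\
1/t&\text{if $v$ is an inner terminal,}\\
0&\text{otherwise.}
\end{cases}
\]
The weight $W(P)$ of a piece $P$ is the total weight of its vertices.

We start with the piece $H$, which has weight $O(k/t)$. Let $W_*=10^9$. A piece of weight $W>W_*$ is split along the cycle $F$ given by Lemma~\ref{lem:separator} for these weights and the costs $\bar c$. Each of the two children consists of one closed side of $F$ and a new hole, drawn on the other side and joined to all vertices of $F$. Pieces of weight at most $W_*$ are \emph{leaves}.

\begin{lemma}\label{lem:division}
A piece of weight $W>W_*$ has a separator of $O(\kappa\sqrt W)$ vertices, and the recursion below it has depth $O(\log W)$. The number of leaves plus the sum of $W(P)^{2/3}$ over all non-leaf pieces $P$ is $O(k/t)$.
\end{lemma}
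\begin{proof}
The squared costs in the piece sum to at most $\kappa^2W$, so $|F|\le\bar c(F)\le8\kappa\sqrt W$. A vertex off $F$ keeps its neighbors, and hence its weight. A vertex $v\in F$ is a hole or a boundary vertex in each child, where it weighs at most $2\bar c(v)/\kappa$. A new hole weighs $1$. So there are $\alpha_0,\alpha_1\in[1/3,2/3]$ with $\alpha_0+\alpha_1=1$ such that child $j$ weighs at most
\[
\alpha_jW+17\sqrt W\le 3W/4.
\]
This proves the first sentence.

Let $\Phi(P)$ be the quantity in the second sentence, restricted to the subtree of $P$. We show by induction that $\Phi(P)\le X-175X^{2/3}$ for every $X\ge\max\{W(P),W_*/3\}$. For a leaf this holds because the right-hand side is at least $1$. Otherwise, apply the hypothesis to the children with $X_j=\alpha_jX+17\sqrt X\ge W_*/3$. Since $\alpha_0^{2/3}+\alpha_1^{2/3}\ge6/5$, we get
\[
\Phi(P)\le X^{2/3}+X+34\sqrt X-210X^{2/3}\le X-175X^{2/3}.
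\]
As $k/t\ge1$, it follows that $\Phi(H)=O(k/t)$.
\end{proof}

Call a vertex of $H$ a \emph{key vertex} if it is a terminal or lies on one of the separators. Three facts follow directly from the way pieces are split. Every edge of $H$ belongs to some leaf. A vertex that lies on a separator is a boundary vertex of every leaf containing it. Every other vertex of $H$ belongs, together with all its edges, to exactly one leaf, where it is not a boundary vertex. Thus the key vertices of a leaf are its $O(\kappa)$ boundary vertices and its $O(t)$ inner terminals.

\paragraph{Preparing a leaf.}
Let $P$ be a leaf. It has $O(1)$ holes and at most $K=W_*\kappa^2$ vertices. As long as two holes are adjacent, subdivide the edge between them by a \emph{dummy} vertex, and join the dummy to the third vertices of the two incident triangles. This creates $O(1)$ dummies, for which we set $\bar c=\kappa$. Give each edge $e$ of $H$ in $P$ the length $\min\{\len(e),K\}$, and give all other edges the length $K$. With the costs $W_*\bar c(v)$, the piece is now a costed triangulation of area $O(\kappa^2)=O(t^3)$.

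The neighbors of a hole $h$ form a simple cycle $F_h$ of boundary vertices and dummies. The boundary vertices have total $\bar c$-cost at most $W_*\kappa$, so $\|F_h\|=O(\kappa)$ by~\eqref{eq:basic}. Let $P^-$ be $P$ with its holes deleted. No two holes are adjacent, so $P^-$ is connected and each $F_h$ is a face of $P^-$. Distances in $P^-$ are $O(t^3)$ by~\eqref{eq:basic}.

\paragraph{The encoding.}
We store the shape of the recursion tree. In each leaf $P$ we number the key vertices locally, mark the terminals among them, and list the vertices of each cycle $F_h$. We then store the following distances.
\begin{enumerate}
\item \textbf{Terminal-to-terminal} distances: the distances in $P$ among the inner terminals, using Theorem~\ref{thm:few}.
\item \textbf{Terminal-to-boundary} distances: the distances in $P^-$ from the inner terminals to each $F_h$, using Lemma~\ref{lem:toface}(a).
\item \textbf{Boundary-to-boundary} distances: the distances in $P^-$ between $F_h$ and $F_{h'}$, for all holes $h,h'$ (possibly equal), using Lemma~\ref{lem:twofaces}(a).
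\end{enumerate}
For each non-leaf piece, and each vertex of $H$ on its separator, we store the addresses of two copies of this vertex, one in a leaf below each child. An address consists of the branches leading from the piece to the leaf, followed by a local number. By induction on the tree, these pairs of addresses let the decoder identify all copies of each key vertex.

At this point the decoder sees $k$ distinct terminals, ordered by their first appearance in the encoding. We store their names as a permutation, in $\lceil\log k!\rceil$ bits. This is the only place where names are used.

\paragraph{Correctness.}
The decoder builds a graph on the key vertices, with an edge for each stored distance between key vertices that is smaller than $K$. It returns the distances among the terminals in this graph.

A path of length less than $K$ in a leaf uses only edges of $H$, with their original lengths. So the decoder never underestimates. Conversely, take a shortest path in $G$ between two terminals, and cut it at all key vertices. By the three facts above, each part lies in a single leaf $P$, and in fact in $P^-$. Its edges have length $1$ and it has at most $K$ vertices, so its length is less than $K$. A distance between its endpoints is stored in $P$, and this distance is at most the length of the part. So the decoder never overestimates.

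\paragraph{The encoding size.}
Consider a leaf with $m=O(t)$ inner terminals. Its lists and marks take $O(\kappa\log(2\kappa))=O(t^2)$ bits. The terminal-to-terminal distances, if $m\ge1$, take $O(m^2\log(2+t^3/m^3))=O(t^2)$ bits. The terminal-to-boundary distances take $O(t^2+\sqrt t\,\kappa+t\log(2t))=O(t^2)$ bits. The boundary-to-boundary distances take $O(\kappa^{4/3})=O(t^2)$ bits.

By Lemma~\ref{lem:division}, the addresses at a non-leaf piece of weight $W$ take
\[
O\big(\kappa\sqrt W\log(\kappa W)\big)=O\big((\kappa\sqrt W)^{4/3}\big)=O(t^2W^{2/3})
\]
bits. By the same lemma, everything except the names takes $O(t^2\cdot k/t)=O(\sqrt{kn})$ bits. All steps in both subsections are deterministic and take polynomial time. This completes the proof of Theorem~\ref{thm:upper}. \qed

\section{A Tight Lower Bound}\label{sec:lower}

We use a version of the grid of Gavoille et al.~\cite{GPPR04} in which each cell holds one of $M$ values rather than one bit.

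\begin{lemma}\label{lem:grid}
Let $p\ge1$ and $M\ge2$ be integers. For every $x\in\{0,\ldots,M-1\}^{p\times p}$ there is a connected unweighted planar graph on at most $21Mp^3$ vertices, with distinct vertices $a_1,\ldots,a_p,b_1,\ldots,b_p$, such that $d(a_i,b_j)+x_{ij}$ depends only on $i,j,p,M$.
\end{lemma}
\begin{proof}
Take the grid on the points $(i,j)$, $0\le i,j\le p$, where $i$ is the row. Let $a_i=(i,0)$ and $b_j=(0,j)$. Vertical edges have length $V=2Mp$, and horizontal edges in row $i$ have length $h_i=2M(p+1-i)$. For $1\le i,j\le p$, add a diagonal from $(i,j-1)$ to $(i-1,j)$, of length $V+h_i-x_{ij}$. There are at most $5p^2$ edges, each of length at most $4Mp$. Subdividing them into unit edges gives at most $21Mp^3$ vertices.

Let $L=iV+jh_i$. We claim that $d(a_i,b_j)=L-x_{ij}$. This length is attained by following row $i$, the diagonal into $(i-1,j)$, and column $j$. Now consider any $a_i$-to-$b_j$ path of length at most $L$ in the grid before subdivision. Count $V$ for each edge that changes the row, and call the remaining length of an edge its \emph{horizontal part}.

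Let $i+q$ be the largest row visited. At least $j$ edges change the column, and each has horizontal part more than $h_{i+q}-M=h_i-(2q+1)M>0$. If the row index ever increases, the path changes rows at least $i+2\max\{q,1\}$ times. Its length then exceeds $L+4\max\{q,1\}Mp-(2q+1)Mp\ge L$. So the row index never increases.

The horizontal parts within row $i$ equal $h_i$. The edge leaving row $i$, if it is a diagonal, has horizontal part more than $h_i-M$. Any later change of column has horizontal part more than $h_i+M$, and would make the path longer than $L$. So the path enters row $i-1$ in column $j$, and its length is at least $L-x_{ij}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We count distinct distance matrices. A graph with fewer than $n$ vertices can be padded with pendant vertices.

Let $k\le n^{1/3}$. If $k\le3$, a path gives $n-1$ values for the distance between the first two terminals. If $k\ge4$, apply Lemma~\ref{lem:grid} with $p=\lfloor k/4\rfloor$ and $M=\lfloor3n/k^3\rfloor\ge2n/k^3$, so that $21Mp^3\le n$. Take the $a_i$ and $b_j$ as the first $2p$ terminals, and choose the rest arbitrarily. We obtain $M^{p^2}$ distinct matrices, as required.

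Let $k>n^{1/3}$ and $p=\lfloor\sqrt{n/(21k)}\rfloor$, so $p<k/4$. If $p<200$ then $n=O(k)$. The $k^{k-2}$ trees on the set of terminals have distinct metrics, and
\[
\log k^{k-2}-\log k!=k\log e-O(\log k)=\Omega(\sqrt{kn}).
\]

If $p\ge200$, we use many small grids, as in~\cite{AGMW18}. Take $q=\lfloor k/(4p)\rfloor\ge k/(8p)$ graphs from Lemma~\ref{lem:grid} with $M=2$, each with its $2p$ terminals. Arrange the remaining $k-2pq\ge q$ terminals on a path $y_1,y_2,\ldots$, and attach the $i$-th grid to $y_i$ by one edge. The graph is planar and has at most $42p^3q+k\le n/2+k\le n$ vertices. There are $2^{qp^2}k!$ ways to choose the contents of the grids and the names of the terminals.

Suppose that we are given the distance matrix, the name of $y_1$, and the role of each name: either a path vertex, or one of the $2p$ terminal positions in a grid. Then the whole choice is determined. Distances from $y_1$ locate the path vertices, the nearest path vertex identifies the grid of every other terminal, and Lemma~\ref{lem:grid} recovers the contents. Hence each matrix arises from at most $k(2p+1)^k$ choices. The logarithm of the number of matrices is therefore at least
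\[
\log k!+\frac{kp}{8}-k\log(2p+1)-\log k\ \ge\ \log k!+\frac{kp}{16}\ =\ \log k!+\Omega(\sqrt{kn}).\qedhere
\]
\end{proof}

\end{document}
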